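# Tail Structures of Entanglement Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine both tails of the von Neumann entropy of a random pure state on $\mathbb C^m\otimes\mathbb C^n$, with the exact constant in the exponent. The formulas hold as $m\to\infty$, uniformly in $n\ge m$, and cover every deviation between the scale of the standard deviation and the two ends of the support. High entropy is produced by a collective deformation of the spectrum, whose cost we find in closed form. Low entropy is produced by a competition between the bulk of the spectrum and one detached Schmidt number. For $m=n$ this proves the Coulomb gas predictions of Nadal, Majumdar and Vergassola and of Facchi, Florio, Parisi, Pascazio and Yuasa for the von Neumann entropy, including both phase transitions. We also obtain the optimal form of the Hayden–Leung–Winter concentration inequality, valid in all dimensions.

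## 1 Introduction

### 1.1 Tails of entanglement entropy

Let $|\psi\rangle$ be a uniformly distributed unit vector in $\mathbb C^m\otimes\mathbb C^n$, where $2\le m\le n$. Its Schmidt numbers $\lambda_1\ge\dots\ge\lambda_m$ form the Hilbert–Schmidt ensemble, with density proportional to
$$\delta\Big(1-\sum_i\lambda_i\Big)\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_i\lambda_i^{\,n-m}.\tag{1}$$
The entanglement entropy is $S=-\sum_i\lambda_i\ln\lambda_i\in[0,\ln m]$. We write
$$c=m/n,\qquad N=mn,\qquad D=\ln m-S,\qquad \bar D=\mathbb E D.$$

In terms of polygamma functions, the mean [2, 3] and variance [4, 5] are
$$\mathbb ES=\psi_0(N+1)-\psi_0(n+1)-\frac{m-1}{2n},$$
$$\operatorname{Var}S=-\psi_1(N+1)+\frac{m+n}{N+1}\psi_1(n+1)-\frac{(m-1)(m+2n-1)}{4n^2(N+1)}.$$
The standard expansions of $\psi_0$ and $\psi_1$ give
$$\frac c2-\frac1N<\bar D<\frac c2,\qquad \operatorname{Var}S=\sigma^2\big(1+O(1/m)\big),\qquad \sigma^2=\frac{2-c}{4n^2}.\tag{2}$$
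Typical fluctuations thus have size $1/n$. Our subject is the probability of every larger deviation.

Throughout, $C$ is a positive constant that may change between occurrences and is absolute unless indicated otherwise. We write $a\asymp b$ if $a/b$ is bounded above and below, and $a\sim b$ if $a/b\to1$. Asymptotic statements refer to arbitrary sequences of parameters with $m\to\infty$ and $n\ge m$. They are therefore uniform, and their proofs may pass to subsequences.

Two nonnegative convex functions appear repeatedly:
$$f(x)=x\ln x-x+1,\qquad g(x)=x-1-\ln x.$$
Let $\mathbf Z$ be an $m\times n$ matrix of independent standard complex Gaussians, and let $x_1\ge\dots\ge x_m$ be the eigenvalues of $\mathbf{ZZ}^\dagger/n$. Put $\tau=\frac1m\sum_ix_i$, so that we may take $\lambda_i=x_i/(m\tau)$. The next lemma does for tail probabilities what the moment conversion in [1] does for moments.

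**Lemma 1.** *The variable $\tau$ is independent of $(\lambda_i)$, and*
$$\frac1m\sum_if(x_i)=\tau D+f(\tau),\qquad T:=\frac1m\sum_i\big(f(x_i)-\bar Dx_i\big)=\tau(D-\bar D)+f(\tau).\tag{3}$$
*For every $t\ge0$,*
$$\mathbb P(D\ge\bar D+t)\le C\,\mathbb P(T\ge t),\qquad \mathbb P(D\le\bar D-t)\le C\,\mathbb P(T\le-t+1/N).\tag{4}$$

Lemma 1 is proved in Appendix A.

### 1.2 Earlier results and methods

Three approaches to the distribution of $S$ have been developed.

**1. Cumulants.** The third and fourth cumulants were found in [6, 7]. Huang and Wei [1] gave a recursion that produces a closed formula at every order, and related difference equations are studied in [8]. Information about the tails is one motivation for this program. Cumulants of fixed order, however, do not determine exponentially small probabilities.

**2. Concentration.** Hayden, Leung and Winter [9] bounded the Lipschitz constant of $S$. Lévy's lemma then gives
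$$\mathbb P(|S-\mathbb ES|\ge t)\le2\exp\Big(-\frac{mn\,t^2}{C\ln^2m}\Big).\tag{5}$$
At the fluctuation scale this exponent is too small by a factor of order $(n/m)\ln^2m$. Finer estimates, which bound $D$ up to a constant factor, enter the counterexamples to additivity [10, 11].

**3. Coulomb gas.** For $m=n$, saddle-point calculations in [12, 13, 14] predict three regimes. At one transition the spectrum reaches the origin, and at the other the largest Schmidt number detaches. The physical picture of the balanced case, including the competition between a Gaussian fluctuation and a detached eigenvalue, is due to these works. Their calculations are not rigorous.

The classical large deviation principles for empirical measures [15, 16] work at fixed $c$ and speed $m^2$. At that speed the cost of any fixed downward deviation of $S$ turns out to be zero, so they cannot give the lower tail. A single large term competing with a Gaussian bulk is familiar for independent sums [17], and outlying eigenvalues govern large deviations of traces of matrix powers [18]. To our knowledge, no sharp lower-tail exponent for $S$ has been proved before, and no formula for either tail that is uniform in $n\ge m$ has been proposed.

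Section 2 states the structural estimates and the main theorems. Section 3 evaluates the formulas in particular regimes. The appendices contain the proofs.

## 2 Tail Structures

Section 2.1 introduces the rate functions. Section 2.2 gives the estimates on which the proofs rest, and Section 2.3 states the main results.

### 2.1 Overview of the method

The entropy can be lowered in two ways. Broadening the whole spectrum so that it loses an amount $t$ is assigned the cost
$$B(t)=\frac{m^2}{2-c}\,g\Big(1+\frac{2t}c\Big).$$
Moving one Schmidt number from $1/m$ to $x/m$ is assigned the cost
$$Q(t)=n\,g(x),\qquad\text{where }x\ge1\text{ and }f(x)=mt.$$
The cheapest combination costs
$$R(t)=\min\{B(t_1)+Q(t_2):\ t_1,t_2\ge0,\ t_1+t_2=t\}.\tag{6}$$
The main difficulty is to show that the two costs add, although the eigenvalues interact strongly. We do this by tilting the bulk and proving that the cost of outliers survives the tilt.

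**Lemma 2.** *The functions $B,Q,R$ are increasing, and $R(at)\le a^2R(t)$ for $a\ge1$. The function $Q$ is subadditive, $Q(t)\le Nt$, and $B(t)\le t^2/(2\sigma^2)$. Moreover,*
$$B(t)\asymp\min\{n^2t^2,Nt\},\quad Q(t)\asymp\frac{Nt}{\ln(2+mt)},\quad R(t)\asymp\min\Big\{n^2t^2,\frac{Nt}{\ln(2+mt)}\Big\}.$$

Lemma 2 is proved in Appendix A.

Raising the entropy requires a contraction of the whole spectrum. Its cost is parametrized by the curve
$$\mathcal C_c=\{(p,u)\in(0,1]\times[0,1]:\ (1-c)p=c(1-p)(1-u)\}.$$
For $c<1$ this is the graph $p=c(1-u)/(1-cu)$. For $c=1$ it consists of the segments $p=1$ and $u=1$. We show in Appendix E that for each $d\in(0,c/2]$ exactly one point of $\mathcal C_c$ satisfies
$$d=\frac{p(1+u)}{2+pu}-\ln\Big(1+\frac{pu}2\Big).\tag{7}$$
At this point we define
$$J_c(d)=\frac1c\ln\Big(1+\frac{pu}2\Big)-\frac12\ln\frac pc-\frac{(1-c)^2}{2c^2}\ln(1-cu)-\frac u{2c}+\frac{u^2}4,\tag{8}$$
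where the third term is omitted if $c=1$.

### 2.2 Matrix-level and eigenvalue-level structures

Deviations of cost $o(m^2)$ are treated at the level of the Gaussian matrix. The first tool is an exponential counterpart of the second-order Poincaré inequality [19].

**Proposition 1.** *Let $\gamma$ be a standard Gaussian measure on a Euclidean space. Let $H$ have mean zero and an $\ell$-Lipschitz gradient. Put $v=\mathbb E|\nabla H|^2$, and let $\nu_\theta$ be the probability measure proportional to $e^{\theta H}\gamma$. If $|\theta|\ell\le1/4$, then*
$$|\mathbb E_{\nu_\theta}H-\theta\operatorname{Var}H|\le4\theta^2\ell v,\qquad \operatorname{Var}_{\nu_\theta}H\le8v,\qquad \big|\ln\mathbb Ee^{\theta H}-\tfrac12\theta^2\operatorname{Var}H\big|\le2|\theta|^3\ell v.$$

Proposition 1 is proved in Appendix B. To apply it, fix $\varepsilon\in(0,1/12]$ and separate the outliers by setting
$$L=\frac{100}{\varepsilon^2},\qquad M=\sum_{x_i>L}x_i,\qquad T_L=T-\frac1m\sum_{x_i>L}Lf(x_i/L).$$
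We have $Lf(x/L)\le f(x)$ for $x\ge L$, and $f(x)/x$ increases for $x\ge1$. Hence
$$T_L\le T\le T_L+\frac1m\sum_{x_i>L}f(x_i)\le T_L+\frac{f(M)}m\mathbf 1_{M>0}.\tag{9}$$

**Proposition 2.** *Let $K\to\infty$ with $K=o(m^2)$, and put $t_K=\sigma\sqrt{2K}$.*

*(i) For large $m$, all $t_1\in[0,t_K]$ and all $y\ge0$,*
$$\mathbb P(T_L\ge t_1+\varepsilon t_K,\ M\ge y)\le\exp\Big(-\frac{t_1^2}{2\sigma^2}-(1-\varepsilon)^3ny+\varepsilon K\Big)+e^{-2K}.$$
*If $t_1=0$, the condition on $T_L$ may be dropped.*

*(ii) We have $\ln\mathbb P(D\ge\bar D+t_K)\ge-(1+o(1))K$ and $\ln\mathbb P(D\le\bar D-t_K)\sim-K$.*

Proposition 2 is proved in Appendix C. More expensive deviations are treated through the eigenvalue density. Put
$$U_1=\sum_{x_i\le1+\varepsilon}g(x_i),\qquad U_2=\sum_{x_i>1+\varepsilon}g(x_i).$$

**Proposition 3.** *Suppose that $c\to0$.*

*(i) Uniformly in $t_1,y\ge0$,*
$$\mathbb P\big(U_1\ge m(c/2+t_1),\ U_2\ge y\big)\le\exp\big(-(1-5\varepsilon)(B(t_1)+ny)+o(m^2)\big).$$
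*If $t_1=0$, the condition on $U_1$ may be dropped.*

*(ii) If $t_1\asymp c$, then $\ln\mathbb P(D\ge\bar D+t_1)\ge-(1+o(1))B(t_1)$.*

**Proposition 4.** *For all $8\le m\le n$ and $0<d\le c/2$,*
$$\big|\ln\mathbb P(D\le d)+m^2J_c(d)\big|\le C\big(m\ln m+J_c(d)\big).$$
*Also, $m^2J_c(c/2-t)\sim t^2/(2\sigma^2)$ as $t/c\to0$, uniformly in $c$.*

Propositions 3 and 4 are proved in Appendices D and E.

The leading exponent does not distinguish one large outlier from several of the same total mass. The next statement, proved in Appendix F, does.

**Proposition 5.** *For all $2\le m\le n$ and all $s>0$,*
$$\mathbb P\Big(\lambda_2\ge\frac{C\ln^2m}m\ \Big|\ S\le s\Big)\le e^{-n}.$$

### 2.3 Main results

**Theorem 1.** *Let $m\to\infty$, let $n\ge m$ be arbitrary, and let $nt\to\infty$.*

*(a) If $t<\bar D$, then*
$$-\ln\mathbb P(S\ge\mathbb ES+t)\sim m^2J_c(\bar D-t).$$

*(b) If $t=o(\ln m)$, then*
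$$-\ln\mathbb P(S\le\mathbb ES-t)\sim R(t).$$

*(c) If $\liminf t/\ln m>0$ and $t<\mathbb ES$, then*
$$-\ln\mathbb P(S\le\mathbb ES-t)\sim mn\,\ln\frac{\ln m}{\mathbb ES-t}.$$

**Theorem 2.** *For all $2\le m\le n$ and all $t>0$,*
$$\mathbb P(S\ge\mathbb ES+t)\le2\exp\Big(-\frac{n^2t^2}C\Big),$$
$$\mathbb P(S\le\mathbb ES-t)\le2\exp\Big(-\frac1C\min\Big\{n^2t^2,\frac{mn\,t}{\ln(2+mt)}\Big\}\Big).$$

Theorems 1 and 2 are proved in Appendices G and H.

**Remarks**

- Theorem 1 leaves no gap. The condition $nt\to\infty$ says that $t$ is much larger than the standard deviation. The conditions $t<\bar D$ and $t<\mathbb ES$ say that the events have positive probability. Every sequence of downward deviations has a subsequence covered by (b) or (c).
- Theorem 2 implies (5). By Theorem 1 and Lemma 2, its exponents have the correct order whenever $m\to\infty$ and $nt\to\infty$, for $t\le c/4$ in the upper tail and $t\le\frac12\ln m$ in the lower tail.
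- For fixed $c$ and fixed small $t$, the upper tail has speed $m^2$ and the lower tail has speed $m^2/\ln m$.

When $n$ is much smaller than $m^2$, the minimum in (6) has an explicit threshold,
$$t_*=\frac{c(2-c)}{4\ln(m^2/n)}.$$

**Corollary 1.** *If $m^2/n\to\infty$, $nt\to\infty$ and $t=o(\ln m)$, then*
$$-\ln\mathbb P(S\le\mathbb ES-t)\sim\begin{cases}\dfrac{2n^2t^2}{2-c},&t\le t_*,\\[3mm]\dfrac{mn\,(t-t_*/2)}{\ln(mt)},&t\ge t_*.\end{cases}$$

The threshold also marks a change in the state itself.

**Theorem 3.** *Let $m\to\infty$ with $n/m$ bounded. Suppose that $\liminf t\ln m>0$ and $t<\mathbb ES$. Conditionally on $S\le\mathbb ES-t$, with probability tending to one,*
$$\lambda_1=\frac{(t-t_*)_++o(t)}{\ln m},\qquad \lambda_2\le\frac{C\ln^2m}m.$$

Thus the bulk absorbs a loss of entropy up to $t_*$, and a single Schmidt number accounts for the rest. Corollary 1 and Theorem 3 are proved in Appendix I.

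## 3 Tail Calculation in Particular Regimes

### 3.1 Recovering the predictions for $m=n$

For $c=1$, the corner $(1,1)$ of $\mathcal C_1$ corresponds to $d_0=\frac23-\ln\frac32$. For $d\ge d_0$ we have $p=1$, and
$$d=\frac{1+u}{2+u}-\ln\Big(1+\frac u2\Big),\qquad J_1=\ln\Big(1+\frac u2\Big)-\frac u2+\frac{u^2}4,\qquad J_1''=(2+u)^2.$$
For $d\le d_0$ we have $u=1$, and
$$d=\frac{2p}{2+p}-\ln\Big(1+\frac p2\Big),\qquad J_1=\ln\Big(1+\frac p2\Big)-\frac{\ln p}2-\frac14,\qquad J_1''=\frac{(2+p)^2}{p^2(2-p)}.$$
These agree with the formulas of [14], whose inverse temperature is $u(2+pu)/(2p)$. The first three derivatives match at $d_0$. The fourth equals $1701$ from the left and $243/4$ from the right, so the transition has order four.

In the lower tail, Corollary 1 gives, for fixed $w>0$,
$$-\frac{\ln^2m}{m^2}\ln\mathbb P\Big(S\le\mathbb ES-\frac w{\ln m}\Big)\longrightarrow\begin{cases}2w^2,&w\le1/4,\\ w-1/8,&w\ge1/4.\end{cases}$$
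This is the detachment transition. By Theorem 3, the detached weight grows continuously from zero at $w=1/4$.

### 3.2 Examples of new regimes

**Fixed $c<1$.** The function $J_c$ is real analytic on $(0,c/2)$, because $d$ is analytic in $u$ with nonzero derivative, see (14). The fourth-order transition therefore occurs only at $c=1$. The detachment transition persists, at $t_*\sim c(2-c)/(4\ln m)$.

**$c\to0$.** For fixed $w\in(0,1)$, formulas (7) and (8) give $J_c(wc/2)\to g(w)/2$. This is the rate function of a chi-square variable with $m^2$ degrees of freedom.

**$n/m^2\to\infty$.** Here $B(t)\sim Nt$ for $t\gg c$, while $Q(t)\sim Nt$ for $t\ll1/m$. Also $B'\le2N/(2-c)$. Together with the subadditivity of $Q$, this gives $R(t)\sim B(t)$ for $t\ll1/m$ and $R(t)\sim Q(t)$ for $t\gg c$. The two ranges overlap, so a purely exponential regime separates the bulk and outlier regimes.

**$n\asymp m^2$.** For $t\asymp1/m$, both terms in (6) have order $m^2$ and neither reduces to a quadratic or linear function. The full formula (6) is needed.

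## 4 Conclusion

The leading exponent of both tails of the entanglement entropy has been determined for all large subsystems and over the whole support. The same estimates give optimal concentration in every dimension and identify the single Schmidt number responsible for low entropy. The prefactors of the tail probabilities are not determined here. The corresponding questions for Rényi entropies and for the Bures–Hall ensemble are also not treated.

# Appendices

## A Proofs of Lemmas 1 and 2

*Lemma 1.* The norm and direction of $\mathbf Z$ are independent, and $N\tau$ has the Gamma$(N)$ law. Substituting $x_i=m\tau\lambda_i$ gives (3). Stirling's formula and Chernoff's bound give, for $0<\eta\le1$,
$$\mathbb P(1\le\tau\le1+\eta)\ge\frac{\min\{1,\eta\sqrt N\}}C,\qquad \mathbb P(|\tau-1|>\eta)\le2e^{-N\eta^2/4}.\tag{10}$$
To obtain (4), intersect the event for $D$ with $\{1\le\tau\le1+N^{-1/2}\}$ and use $0\le f(\tau)\le(\tau-1)^2$. ∎

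*Lemma 2.* The ratio $f'/g'=x\ln x/(x-1)$ is increasing, equals $1$ at $x=1$, and is at most $x$ for $x\ge1$. Hence
$$f\le\max\{1,x\}\,g,\qquad f/g\text{ increases from }1\text{ on }(1,\infty).\tag{11}$$
So $Q(t)/t$ decreases from $N$, which gives subadditivity and $Q(t)\le Nt$. Since $g''$ decreases, $B(t)/t^2$ decreases from $1/(2\sigma^2)$. These two facts give $R(at)\le a^2R(t)$.

The orders of $B$ and $Q$ follow from the behaviour of $f$ and $g$ at $1$ and at infinity. Finally, $R(t)$ lies between $\min\{B,Q\}(t/2)$ and $\min\{B,Q\}(t)$. ∎

## B Proof of Proposition 1

Write $\nu=\nu_\theta$ and $v_\theta=\mathbb E_\nu|\nabla H|^2<\infty$. Let $W_2$ be the quadratic Wasserstein distance between $\nu$ and $\gamma$. Talagrand's inequality and the logarithmic Sobolev inequality [21] give
$$W_2^2\le2\operatorname{Ent}(\nu|\gamma)\le\theta^2v_\theta.$$
An optimal coupling gives $\sqrt{v_\theta}\le\sqrt v+\ell W_2$. Therefore $v_\theta\le4v$ and $W_2\le2|\theta|\sqrt v$.

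The Gaussian covariance identity [22] states that $\operatorname{Cov}(F,H)=\mathbb E\langle\nabla F,\Xi\rangle$, where
$$\Xi(\xi)=\int_0^1\mathbb E_{\xi'}\nabla H\big(u\xi+\sqrt{1-u^2}\,\xi'\big)\,du$$
and $\xi'$ has law $\gamma$. The field $\Xi$ is $\ell/2$-Lipschitz, and $\mathbb E|\Xi|^2\le v$. Taking $F=e^{\theta H}$ and then $F=H$ yields
$$\mathbb E_\nu H=\theta\,\mathbb E_\nu\langle\nabla H,\Xi\rangle,\qquad \operatorname{Var}H=\mathbb E_\gamma\langle\nabla H,\Xi\rangle.$$
By the coupling and the Cauchy–Schwarz inequality, the two expectations of $\langle\nabla H,\Xi\rangle$ differ by at most
$$\big(\tfrac\ell2\sqrt{v_\theta}+\ell\sqrt v\big)W_2\le4|\theta|\ell v.$$
This is the first assertion. Integrating it in $\theta$ gives the third.

The measure $\nu$ is $(1-|\theta|\ell)$-strongly log-concave. By Caffarelli's theorem [23], it is the image of $\gamma$ under a $(1-|\theta|\ell)^{-1/2}$-Lipschitz map. The Poincaré inequality therefore gives $\operatorname{Var}_\nu H\le2v_\theta\le8v$. ∎

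The same map transfers Gaussian concentration. For every $a$-Lipschitz function $F$ and every $y>0$,
$$\nu_\theta\big(F\ge\operatorname{med}_{\nu_\theta}F+y\big)\le\exp\Big(-\frac{(1-|\theta|\ell)y^2}{2a^2}\Big).\tag{12}$$

## C Proof of Proposition 2

Regard $\sqrt2\,\mathbf Z$ as a standard Gaussian vector in $\mathbb R^{2N}$. The vector of singular values $s_i=\sqrt{x_i}$ is a $(2n)^{-1/2}$-Lipschitz function of it.

For an even $C^1$ function $\varphi$, the statistic $F=\sum_i\varphi(s_i)$ satisfies $|\nabla F|^2=\frac1{2n}\sum_i\varphi'(s_i)^2$. If $\varphi'$ is $a$-Lipschitz, then $\nabla F$ is $a/(2n)$-Lipschitz. This follows by applying $\|\varphi'(X)-\varphi'(X')\|_{HS}\le a\|X-X'\|_{HS}$ to Hermitian dilations.

**Outliers under a tilt.** Let $H$ be an even function as in Proposition 1, with $|\theta|\ell\le\varepsilon$. We claim that
$$\nu_\theta(M\ge y)\le e^{-(1-\varepsilon)^3ny}\qquad(y\ge0).\tag{13}$$

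For unit vectors $\mathbf u,\mathbf v$, the variable $\operatorname{Re}\mathbf u^\dagger\mathbf{Zv}$ has median zero by symmetry. By (12), it exceeds $5\sqrt n$ with probability at most $e^{-25n/2}$. A union bound over $1/4$-nets of the two spheres gives
$$\nu_\theta(s_1>10)\le9^{4n}e^{-25n/2}<1/2.$$
So the $(2n)^{-1/2}$-Lipschitz function $\big(\sum_i(s_i-10)_+^2\big)^{1/2}$ has median zero. By the choice of $L$, its square is at least $(1-\varepsilon)^2M$. Now (12) gives (13).

**Decomposition.** For $\delta\le1/4$, write $mT=F_0+F_1+F_2$, where
$$F_0=\sum_{x_i<\delta}\delta f(x_i/\delta),\qquad F_2=\sum_{x_i>L}Lf(x_i/L).$$
Then $mT_L=F_0+F_1$. The functions $\varphi_0,\varphi_1$ that define $F_0,F_1$ satisfy, for $s\ge0$,
$$|\varphi_0'(s)|\le4\sqrt\delta\,|s-1|,\qquad \varphi_1'(s)=2s\big(\ln\min\{\max\{s^2,\delta\},L\}-\bar D\big).$$
Thus $|\varphi_1'(s)|\le C_L|s-1|+c$, and $\nabla F_1$ is $C_{\delta,L}/n$-Lipschitz.

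Put $A=\big(\sum_i(s_i-1)^2\big)^{1/2}+\sqrt{mc}$. Since $\mathbb E\sum_i(x_i-1)^2=mc$, we have $\mathbb EA^2\le4mc$. Also,
$$|\nabla F_0|\le C\sqrt\delta\,A/\sqrt n,\qquad |\nabla F_1|\le C_LA/\sqrt n.$$

Suppose that $|\nabla F|\le aA/\sqrt n$. The Maurey–Pisier inequality [24] states that
$$\mathbb Ee^{\theta(F-\mathbb EF)}\le\mathbb Ee^{\pi^2\theta^2|\nabla F|^2/8}.$$
Use $A^2\le8mc+2(A-\mathbb EA)^2$ and $\mathbb P(|A-\mathbb EA|\ge y)\le2e^{-ny^2}$. The right side is then at most $e^{Ca^2\theta^2c^2}$ for $a|\theta|\le n/C$. Hence, for all $K>0$,
$$\mathbb P\big(|F-\mathbb EF|\ge Ca(c\sqrt K+K/n)\big)\le2e^{-K},\qquad \operatorname{Var}F\le Ca^2c^2.\tag{$*$}$$

Next, $F_2\le M^2$, and $M$ is either zero or larger than $L$. So (13) with $\theta=0$ gives $\mathbb EF_2^2\le Ce^{-n}$. By (2) and (3), $0\le\mathbb ET\le1/N$ and $\operatorname{Var}T\sim\sigma^2$. In particular, $|\mathbb ET_L|\le C/N$.

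Since $m\sigma\asymp c$ and $K=o(m^2)$, we can fix $\delta=\delta(\varepsilon)$ so that, for large $m$, the variable $H=F_1-\mathbb EF_1$ satisfies
$$\mathbb P\big(|T_L-H/m|\ge\varepsilon t_K\big)\le e^{-2K},\qquad \Big|\frac{\operatorname{Var}H}{m^2\sigma^2}-1\Big|\le\frac\varepsilon4.\tag{$**$}$$

**Part (i).** Take $\theta=t_1/(m\sigma^2)$. In Proposition 1 we have $v=O(c^2)$ and $|\theta|\ell=O(\sqrt K/m)=o(1)$. Therefore $\ln\mathbb Ee^{\theta H}\le t_1^2/(2\sigma^2)+\varepsilon K$. Now combine
$$\mathbb P(H\ge mt_1,\ M\ge y)\le e^{-\theta mt_1}\,\mathbb Ee^{\theta H}\,\nu_\theta(M\ge y)$$
with (13) and $(**)$. The assertion for $t_1=0$ is (13) itself.

**Part (ii).** Take $\theta=\pm(1+4\varepsilon)t_K/(m\sigma^2)$. By Proposition 1, Chebyshev's inequality and (13), the event
$$(1+3\varepsilon)t_K\le\pm H/m\le(1+5\varepsilon)t_K,\qquad M=0$$
has $\nu_\theta$-probability tending to one. Undoing the tilt shows that its probability is at least $e^{-(1+C\varepsilon)K}$.

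Remove the exceptional event in $(**)$. Remove also $\{|\tau-1|>\sqrt{\varepsilon t_K}\}$, which is negligible by (10) because $Nt_K/K\to\infty$. On what remains, $\pm T\ge(1+2\varepsilon)t_K$. Since $t_K\to0$, (3) gives $\pm(D-\bar D)\ge t_K$. Letting $\varepsilon\to0$ proves both lower bounds.

For the remaining upper bound, use (4), $T\ge T_L$, $(**)$ and Chernoff's bound with $\theta=-t_K/(m\sigma^2)$. They give $\mathbb P(D\le\bar D-t_K)\le e^{-(1-C\varepsilon)K}$. ∎

## D Proof of Proposition 3

Let $U=U_1+U_2$, and let $\Delta$ denote the Vandermonde determinant. For real $k\ge m$, let $\mathbb P_k$ have density
$$\mathcal Z(k)^{-1}\Delta(x)^2e^{-kU}\prod_ix_i^{-m}.$$
Then $\mathbb P_n$ is the law of the unordered eigenvalues. The Laguerre integral [25] and Stirling's formula give, for $m=o(k)$,
$$\mathcal Z(k)=e^{mk}k^{-mk}\prod_{j=0}^{m-1}(j+1)!\,\Gamma(k-j)=C_m\,k^{-m^2/2}e^{O(m^3/k)},$$
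where $C_m$ depends only on $m$. Hence, uniformly for $\eta$ in compact subsets of $(0,1]$,
$$\mathcal Z(\eta n)/\mathcal Z(n)=\eta^{-m^2/2}e^{o(m^2)}.$$

**Part (i).** Let $k=\eta n$ with $\eta\in[2\varepsilon,1]$. The one-point density of $\mathbb P_k$ is
$$\rho(x)=k\sum_{j<m}\frac{\pi_j(kx)^2(kx)^{k-m}e^{-kx}}{j!\,\Gamma(j+k-m+1)},$$
where the $\pi_j$ are the monic Laguerre polynomials with parameter $k-m$. Gershgorin's theorem for their Jacobi matrix places all zeros in $[0,4k]$. Thus $|\pi_j(kx)|\le(4kx)^j$ for $x\ge1$. Using $\Gamma(k-i)\ge\Gamma(k)k^{-i}$, we obtain
$$\rho(x)\le m\sqrt k\,(16ekx/m)^me^{-kg(x)}\le e^{-kg(x)+\varepsilon ng(x)/2}\qquad(x\ge1+\varepsilon).$$
The last inequality holds for large $m$, because $m\ln(n/m)=o(n)$ and $g(x)/x$ is bounded below on this range.

For a determinantal process with positive kernel and for $h\ge0$, Hadamard's inequality gives $\mathbb E\prod_i(1+h(x_i))\le\exp\int h\rho$. It follows that $\mathbb E_ke^{(\eta-\varepsilon)nU_2}\le2$ for large $m$. Therefore
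$$\mathbb E_ne^{(1-\eta)nU_1+(1-\varepsilon)nU_2}=\frac{\mathcal Z(k)}{\mathcal Z(n)}\,\mathbb E_ke^{(\eta-\varepsilon)nU_2}\le\eta^{-m^2/2}e^{o(m^2)}.$$

Put $w=1+2t_1/c$ and $\eta=\max\{1/w,2\varepsilon\}$. By Markov's inequality, the logarithm of the probability in (i) is at most
$$-\frac{m^2}2\big[(1-\eta)w+\ln\eta\big]-(1-\varepsilon)ny+o(m^2).$$
The bracket equals $g(w)$ if $\eta=1/w$. Otherwise $w\ge6$, and it is at least $g(w)-2\varepsilon w\ge(1-4\varepsilon)g(w)$. Since $m^2g(w)/2=(1-c/2)B(t_1)$, part (i) follows. When $t_1=0$ we have $\eta=1$, and the condition on $U_1$ is not used.

**Part (ii).** Put $w=1+2t_1/c+\varepsilon$ and $k=\lfloor n/w\rfloor$. Under $\mathbb P_k$, which is again a Wishart law, $\max_i|x_i-1|\to0$ in probability because $m/k\to0$. By (2) and (3), with probability tending to one,
$$D\sim\frac m{2k},\qquad U\sim\sum_if(x_i)\sim\frac{m^2}{2k}.$$
On this event $D\ge\bar D+t_1$, and
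$$\frac{d\mathbb P_n}{d\mathbb P_k}=\frac{\mathcal Z(k)}{\mathcal Z(n)}e^{-(n-k)U}=e^{-m^2g(w)/2+o(m^2)}.$$
Let $\varepsilon\to0$. ∎

## E Proof of Proposition 4

Put
$$a=\frac1c-1,\qquad r=\sqrt p,\qquad \omega=\frac2{2+pu},\qquad b=\frac u{\omega p}.$$
From (7),
$$\frac{\partial d}{\partial p}=\frac{2-pu^2}{(2+pu)^2},\qquad \frac{\partial d}{\partial u}=-\frac{p^2(1+u)}{(2+pu)^2},\qquad \frac p6\le d\le p,\qquad bp\le\frac32.\tag{14}$$
Along $\mathcal C_c$, starting from $(c,0)$, the coordinate $p$ is nonincreasing and $u$ is nondecreasing. Thus $d$ decreases strictly from $c/2$ to $0$.

**The equilibrium measure.** Consider the convex potentials
$$V_0(x)=ag(x)+x-1,\qquad V(x)=V_0(x)+bf(x)-bd\,(x-1).$$
The eigenvalue density is proportional to $\Delta^2e^{-m\sum V_0(x_i)}$. The equation of $\mathcal C_c$ and (7) give
$$V'(x)=-\frac ax+\frac{1-u}{\omega p}+b\ln\frac x\omega.$$

For $z$ outside $[\omega(1-r)^2,\omega(1+r)^2]$, write $z=\omega(1+r\zeta)(1+r/\zeta)$ with $|\zeta|<1$, and set
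$$G(z)=\frac1{\omega p}\Big[(1-u)\frac{r\zeta}{1+r\zeta}+u\ln(1+r\zeta)\Big].$$
This function maps the upper half-plane into the lower one, and $G(z)=z^{-1}+z^{-2}+O(z^{-3})$. It is therefore the Stieltjes transform of a probability measure $\mu_d$ of mean one on that interval.

For $|\zeta|=1$ we have $|1+r\zeta|^2=x/\omega$, which gives $2\operatorname{Re}G=V'$ on the support. Let $\Phi(x)=\int\ln|x-y|\,\mu_d(dy)$. Then $V-2\Phi$ is constant on the support. Outside the support it is convex, with derivative zero at each endpoint that lies in $(0,\infty)$. By the variational characterization of equilibrium measures [26], $\mu_d$ minimizes $-\iint\ln|x-y|+\int V$. Call the minimum $E_V$.

Stationarity under dilations gives $\int xV'\,d\mu_d=1$. Hence $\int f\,d\mu_d=d$ when $b>0$, and also when $b=0$ by continuity.

Put $j(d)=E_V-bd-E_{V_0}$. Testing the minimum with $\mu_{d'}$ gives $j(d')\ge j(d)-b(d)(d'-d)$. Since $b$ is continuous in $d$, it follows that $j'=-b$. By (14),
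$$\mathrm dj=-\frac u{2p}\,\mathrm dp+\frac{u(1+u)}2\,\mathrm d\ln(2+pu).$$
Along $\mathcal C_c$ this equals the differential of (8). Both functions vanish at $(c,0)$, so
$$J_c(d)=E_V-bd-E_{V_0}=\int_d^{c/2}b(y)\,dy.\tag{15}$$

For small $u$ we have, uniformly in $c$,
$$\frac c2-d=\frac{c(2-c)u}4(1+O(u)),\qquad b=\frac uc(1+O(u)).$$
With (15) this proves the last assertion of the proposition.

If $d\le c/12$, then $p\le c/2$ and $u\ge1/2$, so $b\ge1/(12d)$. Consequently, for every $d$,
$$\ln(c/d)\le C(1+J_c(d)).\tag{16}$$

**Uniform partition function bounds.** We use quantile boxes as in [15] and regularization of the empirical measure as in [20]. Divide the support into consecutive intervals $I_1,\dots,I_m$ of $\mu_d$-mass $1/m$, and let $\mathcal B=\prod_iI_i$. We claim that
$$e^{-m^2E_V-Cm\ln m}\le\int_{\mathcal B}\Delta^2e^{-m\sum V}\le\int_{(0,\infty)^m}\Delta^2e^{-m\sum V}\le e^{-m^2E_V+Cm\ln m}.\tag{17}$$

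The claim is invariant under affine changes of variable, so rescale the support to $[-2,2]$. For $|\zeta|=1$ we have $|1+r\zeta|\ge|1+\zeta|/2$ and $|\arg(1+r\zeta)|\le\pi r/2$. The formula for $G$ then bounds the rescaled density $\rho$ by $C/\sqrt{2+y}$. In particular, $\|\rho\|_{3/2}\le C$.

For the lower bound, apply Jensen's inequality with independent points of densities $m\rho\mathbf 1_{I_i}$. The logarithm of the integral is at least
$$-m^2E_V-m\ln(4m)-m\int\rho\ln\rho,$$
and $\int\rho\ln\rho\le C$.

For the upper bound, Hölder's inequality gives $|\Phi(y+w)-\Phi(y)|\le C|w|^{1/3}$ for real $y$ and complex $w$. Spread each point uniformly over a circle of radius $m^{-3}$. By subharmonicity, and by positivity of the logarithmic energy of a signed measure of mass zero,
$$\sum_{i\ne j}\ln|y_i-y_j|\le2m\sum_i\Phi(y_i)-m^2\int\Phi\rho+Cm\ln m.$$
The integral is therefore at most $e^{-m^2E_V+Cm\ln m}\big(\int e^{-mW}\big)^m$. Here $W\ge0$ is $V-2\Phi$ minus its value on the support. For $y\ge3$, convexity of $V$ gives
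$$W'(y)\ge2\Phi'(2)-2\Phi'(y)\ge1/10.$$
Likewise $W'\le-1/10$ at points $y\le-3$ of the domain. Thus $\int e^{-mW}\le C$, which proves (17). The case $(p,u)=(c,0)$ controls the normalizing constant of the eigenvalue density.

**Upper bound on the probability.** Return to the original variable. If $D\le d$ and $1\le\tau\le1+\sqrt{d/m}$, then (3) and (14) give
$$\frac1m\sum_i(V-V_0)(x_i)\le bd+bf(\tau)\le bd+C/m.$$
By (15) and (17), this event has probability at most $e^{-m^2J_c(d)+Cm\ln m}$. The condition on $\tau$ is independent of $D$. By (10), it has probability at least $\sqrt{d/c}/C$. Now use (16).

**Lower bound on the probability.** On $\mathcal B$, the empirical average of a function differs from its $\mu_d$-average by at most its total variation divided by $m$. The support contains $1$ and has length at most $4\sqrt p$. So, on $\mathcal B$,
$$|\tau-1|\le4/m,\qquad \Big|\frac1m\sum_if(x_i)-d\Big|\le Cd/m.$$
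It follows that $D\le d(1+C/m)$ and $\frac1m\sum_i(V-V_0)(x_i)\ge bd-C/m$ there. By (15) and (17),
$$\mathbb P\big(D\le d(1+C/m)\big)\ge e^{-m^2J_c(d)-Cm\ln m}.$$
Replacing $d$ by $d/(1+C/m)$ changes $J_c$ by at most $C/m$, because $bd\le3/2$. ∎

## F Proof of Proposition 5

We merge the two largest Schmidt numbers and return a small amount of mass to the others. Put $\eta=C_1\ln m/m$, where $C_1\ge2$ is chosen below. The event $\lambda_2\ge8\eta\ln m$ is empty unless $8\eta\ln m\le1/2$, so we may assume that $m$ is large.

Write the unordered spectrum as $(a_1,a_2,z\rho)$, where $\rho$ is a probability vector of length $m-2$ and $a_1=1-z-a_2$. With $N'=(m-2)(n-2)$, the measure (1) has the form
$$z^{N'-1}\Psi\;dz\,da_2\,\pi(d\rho),$$
where $\pi$ does not depend on $z$ or $a_2$, and
$$\Psi=(a_1a_2)^{n-m}(a_1-a_2)^2\prod_i(a_1-z\rho_i)^2(a_2-z\rho_i)^2\le1.$$

Call $(z,\rho)$ bad if some $a_2$ gives $S\le s$ and $a_1\ge a_2\ge\max\{8\eta\ln m,\ \max_iz\rho_i\}$. For a bad pair, consider the spectra $(a_1',a_2',z'\rho)$ with
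$$z'=z+\eta,\qquad a_2'\in[1/m,2/m],\qquad a_1'=1-z'-a_2'.$$

These spectra also have entropy at most $s$. Merging $a_1$ and $a_2$ lowers the entropy by at least $a_2\ln2$. The other changes raise it by at most

- $2\eta$, from reducing $a_1+a_2$ to $a_1'$;
- $\eta$, from the new entry $a_2'$;
- $2\eta\ln m$, from replacing $z$ by $z'$.

Their sum is at most $5\eta\ln m\le a_2\ln2$.

Since $a_1'\ge a_1+6\eta$, every difference in $\Psi$ that involves $a_1'$ is at least $1/m$. The average of $\ln|a_2'-y|$ over $[1/m,2/m]$ is at least $-\ln(2em)$ for every real $y$. Jensen's inequality therefore gives $\int\Psi\,da_2'\ge m^{-Cn}$, with $C$ independent of $C_1$.

Finally, $z'\ge(1+\eta)z$, and the map $z\mapsto z'$ preserves Lebesgue measure. There are at most $m^2$ positions for the two largest entries. Hence
$$\mathbb P(S\le s,\ \lambda_2\ge8\eta\ln m)\le m^{Cn+2}(1+\eta)^{-(N'-1)}\,\mathbb P(S\le s).$$
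Since $(1+\eta)^{N'-1}\ge m^{C_1n/4}$, a large absolute $C_1$ completes the proof. ∎

## G Proof of Theorem 1

**Part (a).** If $t/c\to0$, apply Proposition 2(ii) with $K=t^2/(2\sigma^2)$, followed by (2) and the last assertion of Proposition 4. If $t/c$ is bounded below, then so is $J_c(\bar D-t)$, and the first assertion of Proposition 4 applies.

**Part (b), upper bound on the probability.** Write $R=R(t)$. Lemma 2 gives $R\to\infty$ and $R=o(N)$. Take $\varepsilon\le1/12$ with $1/\varepsilon$ an integer. After passing to a subsequence, there are two cases.

*Case 1: $R=o(m^2)$.* Put $K=2R$, so that $t_K\le2t$. Let $Y=f(M)\mathbf 1_{M>0}/m$. By (9), $T\le T_L+Y$. Also $nM\ge Q(Y)$, because $g(x)\le x$ for $x\ge1$.

Split $\{T\ge t\}$ into the cells $j\varepsilon t\le Y<(j+1)\varepsilon t$, for $0\le j\le2/\varepsilon$, with no upper limit in the last cell. Put $t_j=(1-(j+4)\varepsilon)_+t$. On cell $j$ we have $nM\ge Q(j\varepsilon t)$. If $t_j>0$, we also have $T_L\ge t_j+\varepsilon t_K$, with a margin of $\varepsilon t$. By Proposition 2(i), the probability of the cell is at most
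$$\exp\Big(-\min\Big\{\frac{t_j^2}{2\sigma^2},2R\Big\}-(1-\varepsilon)^3Q(j\varepsilon t)+2\varepsilon R\Big)+e^{-4R}.\tag{18}$$
By Lemma 2,
$$\frac{t_j^2}{2\sigma^2}+Q(j\varepsilon t)\ge R((1-4\varepsilon)t)\ge(1-4\varepsilon)^2R.$$
Summing over the cells and using (4) gives the bound $e^{-(1-C\varepsilon)R}$.

*Case 2: $R/m^2$ is bounded below.* Then $c\to0$, because $R=o(N)$. Also $t/c$ is bounded below, because $R\le B(t)$. Constants in this case may depend on that lower bound.

Define $Y\ge0$ by $Q(Y)=nU_2$. By (11),
$$\sum_if(x_i)\le(1+\varepsilon)U_1+mY.$$
By (3) and (10), it suffices to bound the probability that the left side is at least $m(\bar D+t)$. Use the same cells for $Y$, now with $t_j=(1-(j+C)\varepsilon)_+t$. On cell $j$ we have $nU_2\ge Q(j\varepsilon t)$. If $t_j>0$, we also have $U_1\ge m(c/2+t_j)$. Proposition 3(i) and Lemma 2 again give the bound $e^{-(1-C\varepsilon)R}$.

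**Part (b), lower bound on the probability.** Let $t=t_1+t_2$ attain the minimum in (6). If $t_1/c$ is bounded below, then $R=o(N)$ forces $c\to0$. If $t_1/c\to\infty$, then $B(t_1)\sim Nt_1\ge Q(t_1)$, and subadditivity lets us replace $(t_1,t_2)$ by $(0,t)$. We may therefore assume that $B(t_1)+Q(t_2)\sim R$, and that either $t_1=o(c)$, or $t_1\asymp c$ and $c\to0$.

Let $r_1$ be the squared norm of the first row of $\mathbf Z$, and let $r_2$ be that of the remaining rows. Let $S'$ be the entropy of the state formed by the remaining rows, and put $D'=\ln(m-1)-S'$. The variables $r_1,r_2,D'$ are independent.

Put $\mu=r_1/(r_1+r_2)$, and let $h$ be the binary entropy. The reduced state on $\mathbb C^n$ is a mixture of a pure state, with weight $\mu$, and a state of entropy $S'$. Hence
$$S\le h(\mu)+(1-\mu)S',\qquad D\ge\frac{f(m\mu)}m+(1-\mu)D'.\tag{19}$$

The mean of $D'$ is $\bar D-O(1/n)$. We have
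$$\mathbb P\big(D'\ge\bar D+t_1-O(1/n)\big)\ge e^{-B(t_1)-o(R)}.$$
This follows from Chebyshev's inequality if $nt_1$ is bounded, and from Proposition 2(ii) or 3(ii) otherwise.

Let $x\ge1$ solve $f(x)=mt_2$. Then $x=o(m)$. The density of $r_1/n$ at $y$ is at least $\sqrt n\,e^{-ng(y)}/(Cy)$. For $y\in[x,x(1+n^{-1/2})]$,
$$ng(y)\le ng(x)+\sqrt n(x-1)+1=Q(t_2)+o(R),$$
where we used $x-1\le C\big(\sqrt{g(x)}+g(x)\big)$. Thus $\mathbb P(r_1\ge nx)\ge e^{-Q(t_2)-o(R)}$. Also $\mathbb P(r_2\le N-n)\ge1/2$.

On the intersection of these three events, $m\mu-1\ge(1-o(1))(x-1)$. Since $f(1+y)/y^2$ decreases, $f(m\mu)\ge(1-o(1))mt_2$. The factor $1-\mu$ in (19) loses $O(\mu c)$. For every $\varepsilon>0$,
$$\mu c=m\mu/n\le\varepsilon f(m\mu)/m+C_\varepsilon/n.$$
Since $nt\to\infty$, we conclude that $D\ge\bar D+(1-o(1))t$ with probability at least $e^{-(1+o(1))R}$. Applying this to $(1+\varepsilon)t$ and using Lemma 2 finishes part (b).

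**Part (c).** Put $s=\mathbb ES-t$ and $y=s/\ln m$. Then $\ln(1/y)$ is bounded below.

By (19), $S\le z\ln(em/z)$, where $z=1-\mu$ has the Beta$(N-n,n)$ law. For fixed $\varepsilon>0$ and large $m$, the event $z\le y^{1+\varepsilon}$ implies $S\le s$. Viewing $z$ as an order statistic of $N-1$ uniform variables shows that this event has probability at least $y^{(1+\varepsilon)N}$.

Conversely, let $k=\lfloor m/\ln m\rfloor$. Since $\lambda_i\le1/k$ for $i>k$, the event $S\le s$ implies
$$\sum_{i>k}\lambda_i\le s/\ln k=(1+o(1))y.$$
The rank-$k$ projections on $\mathbb C^m$ have an operator-norm net of mesh $\varepsilon\sqrt y$ and size at most $(C/(\varepsilon\sqrt y))^{2km}$. This is the volume bound for $m\times k$ isometries. Some projection $\Pi$ in the net then satisfies $\|(1-\Pi)\psi\|^2\le(1+2\varepsilon)^2y$.

For fixed $\Pi$, this squared norm has the Beta$(N-kn,kn)$ law. Therefore
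$$\mathbb P(S\le s)\le\Big(\frac C{\varepsilon\sqrt y}\Big)^{2km}\binom N{kn}\big((1+2\varepsilon)^2y\big)^{N-kn}\le y^{(1-o(1))N}e^{4\varepsilon N+o(N)}.$$
Let $\varepsilon\to0$. ∎

## H Proof of Theorem 2

Take $\varepsilon=1/12$. The estimates (13), $(*)$ and $|\mathbb ET_L|\le C/N$ of Appendix C hold in all dimensions. For $K\ge1$, outside an event of probability $3e^{-K}$, they give
$$|T_L|\le C\Big(\frac{\sqrt K}n+\frac KN\Big),\qquad M\le\frac{2K}n.$$
Apply (9) and (4), and replace $K$ by a constant multiple. For all $K\ge1/2$ we obtain
$$\mathbb P\Big(D-\bar D\ge C\Big[\frac{\sqrt K}n+\frac KN\ln\Big(2+\frac Kn\Big)\Big]\Big)\le e^{-K},$$
$$\mathbb P\Big(\bar D-D\ge C\Big[\frac{\sqrt K}n+\frac KN\Big]\Big)\le e^{-K}.$$

In the first inequality, take $K$ to be a small constant times $\min\{n^2t^2,Nt/\ln(2+mt)\}$. In the second, take $K$ to be a small constant times $n^2t^2$. There we may assume $t\le\bar D\le c$, so $K/N$ is at most a small multiple of $t$. If $K<1/2$, the asserted bounds exceed one. ∎

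## I Proofs of Corollary 1 and Theorem 3

*Corollary 1.* Put $\Lambda=\ln(m^2/n)$, so that $t_*=N\sigma^2/\Lambda$. Note that $Q(t)\sim Nt/\ln(mt)$ whenever $mt\to\infty$.

Suppose that $t\asymp t_*$. Then $t=o(c)$ and $\ln(mt)\sim\Lambda$. Uniformly over $t_1+t_2=t$,
$$B(t_1)+Q(t_2)=\frac{t_1^2}{2\sigma^2}+\frac{Nt_2}\Lambda+o\Big(\frac{Nt}\Lambda\Big).$$
The main term is minimized at $t_1=\min\{t,t_*\}$, which gives the formula.

If $t/t_*\to0$, Lemma 2 gives $Q(\varepsilon t)/B(t)\to\infty$ for each fixed $\varepsilon$. Hence $R(t)\sim B(t)\sim t^2/(2\sigma^2)$. If $t/t_*\to\infty$, it gives $B(\varepsilon t)/Q(t)\to\infty$. Hence $R(t)\sim Q(t)\sim Nt/\ln(mt)$. ∎

*Theorem 3.* The bound on $\lambda_2$ is Proposition 5, and we restrict to that event.

Suppose first that $t=o(\ln m)$. Then $R\asymp Nt/\ln m=o(m^2)$ and $\ln(mt)\sim\ln m$. Constants below may depend on the bounds in the hypotheses. By Theorem 1(b), an event of probability at most $e^{-(1+\eta)R}$, with $\eta>0$ fixed, is conditionally negligible.

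By independence we may impose $1\le\tau\le1+N^{-1/2}$ at the price of a constant factor. By (13) we may assume $M\le4R/n$. The outliers other than $x_1$ then contribute at most
$$M\ln(C\ln^2m)/m=o(t)$$
to (9). So Case 1 of Appendix G applies with $Y=f(x_1)\mathbf 1_{x_1>L}/m$, the margin $\varepsilon t$ absorbing this error.

Put
$$\Theta(v)=\frac{(t-v)_+^2}{2\sigma^2}+\frac{Nv}{\Lambda}.$$
By (18), cell $j$ has probability at most
$$\exp\big(-\min\{2R,\ \Theta((j+4)\varepsilon t)\}+C\varepsilon R\big).$$
With $w=t/t_*$, which is bounded below,
$$\Theta(ty)=\frac{Nt}\Lambda\Big[\frac w2(1-y)_+^2+y\Big].$$
The minimum over $v\ge0$ is asymptotic to $R$ and is attained at $v=(t-t_*)_+$. At distance at least $\delta t$ from that point, $\Theta$ exceeds its minimum by at least a positive multiple of $R$, depending on $\delta$.

Taking $\varepsilon$ small in terms of $\delta$ shows that $Y=(t-t_*)_++o(t)$ in conditional probability. Inverting $f$ gives the formula for $\lambda_1$.

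Finally, suppose that $t/\ln m$ is bounded below, and put $y=(\mathbb ES-t)/\ln m$. The inequality $S\ge(1-\lambda_1)\ln(1/\lambda_2)$ gives $1-\lambda_1\le y+o(1)$. For fixed $\delta>0$, the event $1-\lambda_1\le y-\delta$ implies $S\le\ln2+(y-\delta)\ln m$. This is conditionally negligible by Theorem 1(c). Thus $\lambda_1=1-y+o(1)=(t+o(t))/\ln m$. ∎
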